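\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\def\cK{\mathcal K}
\def\cT{\mathcal T}
\def\PP{\mathbb P}
\def\Fq{{\mathbb F_q}}
\def\Fr{{\mathbb F_r}}
\def\pr{\operatorname{pr}}
\def\tO{\widetilde\Omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

{\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
}

{\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
}

\begin{document}

\title[Arcs and varieties]{The largest arcs arising from \\ varieties over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study arcs of fixed degree $d$ in $PG(2,q)$ defined by algebraic conditions of bounded complexity over $\Fq$ or over a subfield of bounded index. In large characteristic such an arc has at most $\lfloor d/2\rfloor q+o(q)$ points, so that unions of conics are asymptotically optimal. The proof rests on the monodromy of line sections in the Weil restriction of the plane. For subfields of index at most two, we also determine the nearly optimal arcs of even degree and exclude complete arcs of size $O(\sqrt q)$.
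\end{abstract}

\maketitle

\section{Introduction}\label{s1}

An {\em $(N,d)$-arc} in the projective plane $PG(2,q)$ is a set of $N$ points, at most $d$ of which are collinear. The number $d$ is its {\em degree}, and the arc is {\em complete} when no point can be adjoined without raising the degree. Counting along the lines through one point gives Barlotti's bound $N\leq(d-1)q+d$. Denniston \cite{De} attained it for $q$ even and $d\mid q$, whereas Ball, Blokhuis and Mazzocca \cite{BBM} showed that it is never attained for $q$ odd and $1<d<q$. For fixed $d\geq3$ and large odd $q$ the known examples are far smaller. A union of conics has about $\lfloor d/2\rfloor q$ points, and we know of no construction with a larger leading term, even for $d=3$. See \cite{BH,Hi} for background.

Most large arcs in the literature are algebraic. Hirschfeld and Voloch \cite{HV} asked when the rational points of a plane curve form a complete arc. Borges, Motta and Torres \cite{BMT} settled this for a generalization of the Hermitian curve over $\Fq$, $q=r^h$; their arcs have $N/(dq)$ close to $1$, but their degree is about $q/r$. Bartoli and Micheli \cite{BM} and Korchm\'aros, Nagy and Sz\H{o}nyi \cite{KNS} approached completeness through Galois theory. Two devices enlarge the supply of examples beyond curves of bounded degree. One may keep only the points that satisfy a further condition, as in the arcs formed by half of a cubic \cite{Vo1}. One may also use the conjugates $x^r,x^{r^2},\ldots$ of the coordinates, as in Kestenband's arcs \cite{Ke}. It is natural to ask whether some combination of these devices beats the conics.

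Since an $(N,d)$-arc with $N>d$ yields a linear code of length $N$, dimension $3$ and minimum distance at least $N-d$, this is also a question about the longest algebraic codes of dimension three with a given Singleton defect.

We answer it in large characteristic, for every pointset of bounded complexity in the sense of Section \ref{s2}. The main result, Theorem \ref{main}, gives
$$
N\leq\lfloor d/2\rfloor\,q+O(q/\sqrt r).
$$
It also treats three other classical problems within this class of pointsets. No such arc is a blocking set; this concerns a question of Erd\H{o}s, studied for unions of plane curves by Ughi \cite{Ug2} and by Asgarli, Ghioca and Yip \cite{AGY}. For $h\leq2$, an arc of degree two with more than $(1/2+\varepsilon)q$ points lies essentially in a conic or a Kestenband arc; compare Voloch's threshold $44q/45+O(1)$ for arbitrary arcs in planes of prime order \cite{Vo2}. For $h=2$, no such arc of size $O(\sqrt q)$ is complete, although complete arcs of size $\sqrt q\,(\log q)^{O(1)}$ exist \cite{KV}. We do not solve any of these problems for arbitrary pointsets.

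The method of combining double transitivity with a transposition coming from a tangent line is classical \cite{Ha}. For $h=1$ and the full set of rational points of a curve, our bound follows readily from Entin's description of the monodromy of reducible curves \cite{En}. For toric varieties, close analogues of Sections \ref{s3} and \ref{s4} are due to Esterov \cite{Es} and to Esterov and Lang \cite{EL}. Here we need to treat several arbitrary varieties at once, each with an arbitrary covering; see Theorems \ref{separate} and \ref{switch}.

\section{The pointset $\cK$}\label{s2}

Let $q=r^h$ be a power of a prime $p$, and identify $\mathbb F_q^3$ with $\mathbb F_r^{3h}$ by means of a basis. A pointset $\cK\subseteq PG(2,q)$ has {\em complexity at most $M$ over $\Fr$} if $h\leq M$ and the set of vectors representing its points is defined by a first-order formula of length at most $M$ in the language of rings, with parameters in $\Fr$. Thus polynomial equations, Boolean operations and quantifiers are all allowed.

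\begin{remark}\label{examples}
The following have bounded complexity: the rational points of a plane curve of bounded degree; the solutions of equations of bounded degree in the coordinates and their conjugates over $\Fr$; the subsets of these cut out by power residue conditions of bounded order; cosets of subgroups of bounded index in a cubic; and unions of boundedly many such sets.
\end{remark}

It is convenient to pass to a limit. Take a sequence of pointsets $\cK_i\subseteq PG(2,r_i^h)$ defined by one formula, with $h$ fixed and the characteristic tending to infinity. A nonprincipal ultraproduct gives a pseudofinite field $F$ of characteristic zero, an extension $E/F$ of degree $h$, and a definable set $\cK\subseteq\PP^2(E)$. Let $K$ be the algebraic closure of $F$, and let $\sigma$ be the generator of ${\rm Gal}(K/F)$ induced by the Frobenius maps. We drop the index $i$: an estimate involving $r$, $q$ or a cardinality is meant to hold for almost all $i$, with constants that may depend on the sequence but not on $i$.

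Let $\Pi$ and $\Pi^*$ be the Weil restrictions from $E$ to $F$ of the plane and of its dual. Thus $\cK\subseteq\Pi(F)$. Over $K$ we have $\Pi=(\PP^2)^{\mathbb Z/h}$, and $\sigma$ shifts the factors cyclically. For $A\subseteq\mathbb Z/h$, let $\Pi_A$ and $\Pi_A^*$ be the products of the factors indexed by $A$, and let $\pr_A$ be the projection. A point $\ell=(\ell_i)$ of $\Pi_A^*$ defines
$$
L_\ell:=\prod_{i\in A}\ell_i\subseteq\Pi_A .
$$
For $\ell\in\Pi^*(F)$, the rational points of $L_\ell$ are the points of the corresponding line of $\PP^2(E)$.

Two points $a,a'\in\Pi_A$ are {\em opposite} if $a_i\neq a_i'$ for all $i$. They then lie on a unique $L_\ell$, and we call $\ell$ their {\em join}. Distinct points of $\Pi(F)$ are opposite. An irreducible variety $\Sigma\subseteq\Pi_A$ is {\em full} if the joins of its pairs of opposite points are dense in $\Pi_A^*$. It is {\em indecomposable} if $\dim\Sigma=|A|$ and $\dim\pr_J\Sigma>|J|$ for every nonempty proper subset $J$ of $A$.

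We use Galois stratification and the Chebotarev theorem in the following form.

\begin{theorem}{\rm(\cite[Chs. 20, 30]{FJ}, \cite{La})}\label{known}
\begin{enumerate}[\upshape (1)]
\item The set $\cK$ is covered by finitely many disjoint, smooth, geometrically irreducible, locally closed $F$-subvarieties $U$ of $\Pi$, called strata, with the following property. For each $U$ there are a finite group $H$, an \'etale $H$-torsor $Y\to U$ and a union $S$ of conjugacy classes of $H$ such that $a\in U(F)$ lies in $\cK$ if and only if $\sigma y\in yS$ for the points $y\in Y(K)$ above $a$.
\item Fix a geometric component $Y^0$ of $Y$. Let $H^0$ be its stabilizer in $H$, and let $H^1$ be the coset $\{\varphi:\sigma Y^0=Y^0\varphi\}$. Then
$$
\#(\cK\cap U)=\alpha\, r^{\dim U}+O(r^{\dim U-1/2}),\qquad \alpha:=\#(S\cap H^1)/\#H^1 .
$$
\item Let $V$ be a smooth, geometrically irreducible $F$-variety with finitely many finite \'etale covers, and let $g\in{\rm Gal}(\overline{F(V)}/F(V))$ extend $\sigma$. For a positive proportion of the points $v\in V(F)$, the geometric generic fibres can be identified with the fibres over $v$, compatibly with the maps between the covers, so that $g$ corresponds to $\sigma$.
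\end{enumerate}
\end{theorem}

We call $\alpha$ the {\em density} of the stratum. Strata of density zero do not meet $\cK$ and are discarded.

\begin{lemma}\label{full}
If $\cK$ is an arc of fixed degree $d$, then every stratum has dimension at most $h$, and the closure of a stratum of dimension $h$ is full.
\end{lemma}

\begin{proof}
The first assertion follows from Barlotti's bound. A stratum of dimension $h$ has $\gg q$ points of $\cK$, and these determine $\gg q^2$ lines. A proper subvariety of $\Pi^*$ has only $O(q^2/r)$ rational points.
\end{proof}

\begin{lemma}\label{blocks}
Let $\Sigma\subseteq\Pi$ be a closed, geometrically irreducible $F$-variety of dimension $h$. There is a partition of $\mathbb Z/h$ into blocks $B$, permuted transitively by the shift, such that each $\Sigma_B:=\pr_B\Sigma$ is indecomposable and $\Sigma=\prod_B\Sigma_B$ over $K$.
\end{lemma}

\begin{proof}
The function $f(J)=\dim\pr_J\Sigma-|J|$ is submodular and invariant under the shift. The sets on which it is minimal are therefore closed under unions, intersections and shifts. Their union is $\emptyset$ or $\mathbb Z/h$, so the minimum is $0$. The minimal nonempty sets $B$ with $f(B)=0$ are disjoint, and the shifts of one of them cover $\mathbb Z/h$. Finally, $\Sigma\subseteq\prod_B\Sigma_B$, and both sides are irreducible of dimension $h$.
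\end{proof}

\section{The dual hypersurfaces of a class of varieties}\label{s3}

In this section we work over $K$. For a closed irreducible variety $Z\subseteq\Pi_A$, put
$$
I_Z:=\{(z,\ell):z\in Z\cap L_\ell\},
$$
and let $\pi_Z:I_Z\to\Pi_A^*$ be the projection. The variety $I_Z$ is a $(\PP^1)^A$-bundle over $Z$. In particular, a general $L_\ell$ misses $Z$ if $\dim Z<|A|$. Let $\lambda_i$ be the vector of coordinates of $\ell_i$. For a multihomogeneous form $\delta$ on $\Pi_A^*$, let $\nabla_i\delta$ be its gradient with respect to $\lambda_i$. The first lemma is a version of biduality.

\begin{lemma}\label{contact}
Let $\Delta\subseteq\Pi_A^*$ be a hypersurface with irreducible equation $\delta=0$. Let $R\subseteq I_Z$ be an irreducible variety dominating both $Z$ and $\Delta$. Suppose that $d\pi_Z$ is not surjective at a general point $(z,\ell)$ of $R$. Then its image is $T_\ell\Delta$, and $z_i=[\nabla_i\delta(\ell)]$ whenever $\delta$ involves $\lambda_i$.
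\end{lemma}

\begin{proof}
By generic smoothness, the image contains the hyperplane $T_\ell\Delta$, so equals it. The image also contains the infinitesimal rotation of $\ell_i$ about $z_i$. Hence every linear form vanishing at $z_i$ vanishes at $\nabla_i\delta(\ell)$. This vector is nonzero for general $\ell\in\Delta$, since $\delta$ divides none of its nonzero partial derivatives.
\end{proof}

\begin{theorem}\label{dual}
Let $\Sigma\subseteq\Pi_B$ be indecomposable and full. There is a hypersurface $\Delta\subseteq\Pi_B^*$, with an irreducible equation $\delta=0$ involving every $\lambda_i$, such that:
\begin{enumerate}[\upshape (1)]
\item the map $\ell\mapsto a(\ell):=([\nabla_i\delta(\ell)])_{i\in B}$ sends $\Delta$ dominantly to $\Sigma$;
\item $\pi_\Sigma$ has ramification index two along the graph of this map.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $b=|B|$. Let $a\in\Sigma$ be general and $T=T_a\Sigma$. The projection of $T$ to the factors in $J$ has dimension $\rho(J):=\dim\pr_J\Sigma$. In affine coordinates, write the lines as $y_i=m_ix_i+c_i$. Then $\pi_\Sigma$ sends $(a,m)$ to $(m_i,\,y_i-m_ix_i)_i$. Its Jacobian $\Phi$ is the determinant of the $b$ linear forms
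$$
\theta_i:=dy_i-m_i\,dx_i
$$
on $T$, and the kernel of $d\pi_\Sigma$ is their common kernel. Since $\Sigma$ is full, $\pi_\Sigma$ is dominant and $\Phi\neq0$. For fixed $a$, $\Phi$ is a form of degree one in each $\theta_i$ on $(\PP^1)^B$, and so it has no repeated factor. Thus the divisor of $\Phi$ has a component $R$ that dominates $\Sigma$ and has multiplicity one. The fibre $R_a$ has pure dimension $b-1$. We make two claims about a general point of $R_a$.

First, every nonzero vector $v$ in the kernel has $v_i\neq0$ for all $i$. Indeed, suppose that $J=\{i:v_i=0\}$ is nonempty. Then $v$ lies in a space of dimension $b-\rho(J)\leq b-|J|-1$, and $[v]$ determines $\ell_i$ for $i\notin J$. The possible $\ell$ form a set of dimension at most $(b-|J|-2)+|J|<b-1$. It follows also that the kernel has dimension one, since it embeds in the tangent line of any $\ell_i$.

Second, in the relation $\sum t_i\theta_i=0$ on $T$, all $t_i$ are nonzero. Indeed, suppose that $J=\{i:t_i\neq0\}$ is not $B$. The covector $(t_i\theta_i)_{i\in J}$ lies in a space of dimension $2|J|-\rho(J)\leq|J|-1$, and its class determines $\ell_i$ for $i\in J$. Again the possible $\ell$ form a set of dimension at most $b-2$.

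Let $\Delta$ be the closure of $\pi_\Sigma(R)$, and suppose that $\dim\Delta<\dim R=2b-1$. The fibre of $R\to\Delta$ through a general point is smooth there, with tangent space in the kernel of $d\pi_\Sigma$. By the first claim it is a curve along which every coordinate $a_i$ varies. So the triples $(a,a',\ell)$ with $\ell\in\Delta$ and $a,a'$ opposite points of $\Sigma\cap L_\ell$ form a set of dimension at least $2b$. This set injects into $\Sigma\times\Sigma$. Hence the join of two general points lies in $\Delta$, contrary to fullness.

Thus $\Delta$ is a hypersurface. The ramification index along $R$ is two, because $R$ has multiplicity one in the divisor of $\Phi$. By Lemma \ref{contact}, $T_\ell\Delta$ is the image of $d\pi_\Sigma$, which has equation $\sum t_i(dc_i+x_i\,dm_i)=0$. By the second claim, $\delta$ involves every $\lambda_i$. The same lemma now shows that $R$ is the graph of $\ell\mapsto a(\ell)$.
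\end{proof}

The next result says that this hypersurface is special for $\Sigma$ alone.

\begin{theorem}\label{separate}
Let
\begin{enumerate}[\upshape (a)]
\item $\Sigma\subseteq\Pi$ be as in Lemma \ref{blocks}, and full;
\item $B$ be one of its blocks;
\item $\Delta_B$ be the hypersurface given by Theorem \ref{dual} for $\Sigma_B$;
\item $\ell$ be a general point of the inverse image $\Delta\subseteq\Pi^*$ of $\Delta_B$.
\end{enumerate}
Then the following hold.
\begin{enumerate}[\upshape (1)]
\item $L_\ell$ misses any given subvariety of $\Pi$ of dimension less than $h$.
\item If $\Sigma'\neq\Sigma$ is another variety as in Lemma \ref{blocks}, full or not, then $\pi_{\Sigma'}$ is finite and \'etale over a neighbourhood of $\ell$.
\item $\pi_{\Sigma_B}$ has exactly one ramified point over $\ell_B$, of index two.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $Z\subseteq\Pi$ and $R\subseteq I_Z$ satisfy the hypotheses of Lemma \ref{contact} for $\Delta$. Then $z_B=a(\ell_B)$ at a general point of $R$, so $\pr_BZ=\Sigma_B$. For a given general $z$, this equation confines $\ell_B$ to a set of dimension $|B|-1$, and each remaining $\ell_i$ passes through $z_i$. Hence $2h-1\leq\dim R\leq\dim Z+h-1$. We have shown that
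\begin{equation}\label{forced}
\pr_BZ=\Sigma_B\qquad\text{and}\qquad\dim Z\geq h .
\end{equation}

If (1) failed, there would be an irreducible family $R$ of incident pairs $(z,\ell)$ dominating $\Delta$ whose points $z$ sweep out a variety $Z$ of dimension less than $h$. Then $d\pi_Z$ is nowhere surjective, and (\ref{forced}) is violated.

The map $\pi_{\Sigma'}$ is proper. If (2) failed, a component $R$ of the locus where it is not \'etale would dominate $\Delta$. By (1), $R$ also dominates $\Sigma'$, so $\pr_B\Sigma'=\Sigma_B$ by (\ref{forced}). Applying the powers of $\sigma$ gives the same equality for every block of $\Sigma$. Thus $\Sigma'\subseteq\Sigma$, a contradiction.

The argument for (1) applies equally inside $\Pi_B$. So every component of the ramification locus of $\pi_{\Sigma_B}$ that dominates $\Delta_B$ also dominates $\Sigma_B$. By Lemma \ref{contact} it is the graph of $a$, and (3) follows.
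\end{proof}

\section{On the monodromy of line sections}\label{s4}

Consider finitely many smooth, geometrically irreducible, locally closed $F$-subvarieties of $\Pi$ of dimension $h$, with distinct closures. Suppose that each carries a torsor and a set of conjugacy classes of positive density, as in Theorem \ref{known}.

Let $\ell$ now be the generic point of $\Pi^*$, and let $\Gamma$ be the absolute Galois group of $F(\ell)$. Let $\Gamma^0$ and $\Gamma^1$ consist of the elements that induce on $K$ the identity and $\sigma$, respectively. For a member $Y\to U$ of the family, let $\Omega$ be the finite set of geometric points of $U\cap L_\ell$. Let $\tO$ and $\tO^0$ be its inverse images in $Y$ and $Y^0$. The actions of $\Gamma$ and $H$ on $\tO$ commute. For $g\in\Gamma^1$, put
$$
m(g):=\#\{a\in\Omega: gy\in yS\text{ for the points }y\in\tO\text{ above }a\}.
$$

Fix a member $U$ whose closure $\Sigma$ is full. Let $G$ be the normal subgroup of $\Gamma^0$ that acts trivially on the sets $\tO$ of all the other members. By Lemma \ref{blocks}, $\Omega=\prod_B\Omega_B$ with $\Omega_B=\Sigma_B\cap L_{\ell_B}$. The number $e:=\#\Omega_B$ is independent of $B$, and $e\geq2$ by fullness. Points of $\tO$ are called opposite when their images are. A {\em switch} is an element of $G$ that induces a transposition on one $\Omega_B$, induces the identity on the others, and fixes all points of $\tO$ above its fixed points in $\Omega$.

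\begin{lemma}\label{pairs}
\begin{enumerate}[\upshape (i)]
\item Distinct points of $\Omega_B$ are opposite.
\item $\Gamma^0$ is transitive on ordered pairs of opposite points of $\tO^0$.
\item Every transposition of every $\Omega_B$ is induced by a switch.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a\neq a'$ agree exactly on a nonempty set $J\subset B$. Both are generic points of $\Sigma_B$, so $(a,a')$ has transcendence degree at most $2|B|-\dim\pr_J\Sigma$ over $K$. This pair determines $\ell_B$ up to $|J|$ parameters. Since $\dim\pr_J\Sigma>|J|$, the point $\ell_B$ would not be generic.

(ii) If $y,y'$ are opposite, then $K(y,y')\supseteq K(\ell)$, so $(y,y')$ is a generic point of the irreducible variety $Y^0\times Y^0$. Two such pairs generate isomorphic extensions of $K$, and the isomorphism fixes their common join $\ell$.

(iii) Take a generator of the inertia along the hypersurface $\Delta$ of Theorem \ref{separate}. By parts (1) and (2) of that theorem it lies in $G$. By part (3) it induces a transposition on $\Omega_B$, and it acts trivially on the other factors. By part (1), the whole fibre of $\pi_\Sigma$ over a general point of $\Delta$ lies in $U$, over which $Y$ is \'etale. So we have a switch. Conjugates of switches under $\Gamma^0$ are switches, and $\Gamma^0$ is doubly transitive on $\Omega_B$ by (i) and (ii).
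\end{proof}

\begin{lemma}\label{onto}
Let $y_1,\ldots,y_k\in\tO^0$ lie above pairwise opposite points $a_1,\ldots,a_k$, where $k\leq3$. Let $G_*$ be the subgroup of $G$ fixing every $a_i$, and define homomorphisms $\chi_i:G_*\to H^0$ by $ny_i=y_i\chi_i(n)$. Then each $\chi_i$ is surjective. If $k=3$, then $(\chi_i,\chi_j)$ maps onto $H^0\times H^0$ for $i\neq j$.
\end{lemma}

\begin{proof}
Suppose that $a$ and $a_k$ are both opposite to $a_1,\ldots,a_{k-1}$. By Lemma \ref{pairs}(iii), $a$ is carried to $a_k$ by a product of switches, each fixing all points above $a_1,\ldots,a_{k-1}$. By symmetry it therefore suffices to find, for each $x\in H^0$, an element of $G$ sending $y_1$ to $y_1x$ and, if $k=3$, an element sending $(y_1,y_2)$ to $(y_1,y_2x)$.

A product of switches moves $y_1$ to an opposite point $y'$. Thus one opposite pair lies in a single $G$-orbit. Since $G$ is normal, Lemma \ref{pairs}(ii) shows that every opposite pair does. In particular $y_1$ and $y_1x$ both lie in the orbit of $y'$.

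Let $k=3$. Let $\nu$ be a product of switches, one for each block, exchanging the components of $a_2$ and $a_3$. Put $y'=\nu y_2$, and choose $\gamma\in\Gamma^0$ sending $(y_2,y')$ to $(y_2,y'x)$. Then $\gamma\nu\gamma^{-1}$ is a product of switches for the same transpositions, and it sends $y_2$ to $y'x$. Hence $\nu^{-1}\gamma\nu\gamma^{-1}$ fixes $y_1$ and sends $y_2$ to $y_2x$.
\end{proof}

We attach to $U$ the integer
\begin{equation}\label{k}
k:=\begin{cases}
1, & \text{if $\alpha\leq1/2$}\\
2, & \text{if $\alpha>1/2$ and $e=2$}\\
3, & \text{if $\alpha>1/2$ and $e\geq3$.}
\end{cases}
\end{equation}

\begin{theorem}\label{switch}
Let $g\in\Gamma^1$.
\begin{enumerate}[\upshape (1)]
\item Some element of $Gg$ has no fixed point in $\Omega$.
\item Some element $g'$ of $Gg$ has $m(g')\geq k$.
\item Some element $g'$ of $\Gamma^1$ has $m(g')\geq2$.
\end{enumerate}
\end{theorem}

\begin{proof}
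By Lemma \ref{pairs}(iii), $G$ induces on $\Omega$ the product of the symmetric groups of the $\Omega_B$. As $g$ preserves oppositeness, any pairwise opposite points of $\Omega$ are simultaneously fixed by some element of $Gg$.

(1) Since $G$ is transitive on $\Omega$, the average number of fixed points over $Gg$ is one. Some element has at least two, so another has none.

(2) Choose $y_1,\ldots,y_k$ as in Lemma \ref{onto}, and replace $g$ by an element of $Gg$ fixing $a_1,\ldots,a_k$. Then $gy_i=y_i\varphi_i$ with $\varphi_i\in H^1$, and
$$
ng\,y_i=y_i\,\chi_i(n)\varphi_i\qquad(n\in G_*).
$$
Take $n$ uniformly at random in $G_*$, and let $A_i$ be the event $\chi_i(n)\varphi_i\in S$. By Lemma \ref{onto} each $A_i$ has probability $\alpha$, which settles $k=1$. If $k=2$, then $\Pr(A_1\cap A_2)\geq2\alpha-1>0$. If $k=3$, the events are pairwise independent, and so
$$
\Pr(A_1\cap A_2\cap A_3)\geq\Pr(A_1\cap A_2)+\Pr(A_1\cap A_3)-\Pr(A_1)=2\alpha^2-\alpha>0 .
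$$

(3) Let $y,y'\in\tO^0$ be opposite and $\varphi\in S\cap H^1$. By Lemma \ref{pairs}(ii), some $\gamma\in\Gamma^0$ sends $(gy\varphi^{-1},gy'\varphi^{-1})$ to $(y,y')$. Take $g'=\gamma g$.
\end{proof}

\section{The arc $\cK$}\label{s5}

Let the pointset $\cK$ of Section \ref{s2} be an $(N,d)$-arc, with $d\geq2$ fixed. Let $U_1,\ldots,U_s$ be its strata of dimension $h$. By Lemma \ref{full} their closures $\Sigma_j$ are full, so Section \ref{s4} applies to each of them; we add the index $j$ to the notation used there. Theorem \ref{known}(2) gives
\begin{equation}\label{size}
N=\mu q+O(q/\sqrt r),\qquad \mu:=\alpha_1+\cdots+\alpha_s .
\end{equation}
A general line misses the remaining strata. So by Theorem \ref{known}(3), for each $g\in\Gamma^1$ a positive proportion of the lines $\mathcal L$ of the plane satisfy
\begin{equation}\label{lines}
\#(\cK\cap\mathcal L)=m_1(g)+\cdots+m_s(g).
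\end{equation}

\begin{question}
How large can $\cK$ be? Can it meet every line? Can it be both small and complete?
\end{question}

{\bf Case A:} Let $h$ be arbitrary. Then $\mu\leq\lfloor d/2\rfloor$. Moreover, if $\mu>(d-1)/2$, then $d=2s$ and $e_j=2$ for all $j$.

Multiplying $g$ by an element of $G_j$ does not change $m_i(g)$ for $i\neq j$. So we may apply Theorem \ref{switch}(2) to each stratum in turn, and (\ref{lines}) gives $\sum k_j\leq d$. Note from (\ref{k}) that $2\alpha_j\leq\min(k_j,2)$.

Suppose that some $k_j$ equals $1$. Start from an element with $m_j\geq2$, given by Theorem \ref{switch}(3), and adjust it on the other strata only. This gives $1+\sum k_j\leq d$, and hence $2\mu\leq d-1$. If some $k_j$ equals $3$, then again $2\mu\leq\sum k_j-1\leq d-1$. In the remaining case all $k_j$ equal $2$, so that $\mu\leq s$ and $2s\leq d$. Both assertions follow.

{\bf Case B:} Let $h$ be arbitrary. Then a positive proportion of the lines miss $\cK$.

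This follows from (\ref{lines}) on applying Theorem \ref{switch}(1) to each stratum in turn.

{\bf Case C:} Let $h\leq2$ and $e_j=2$. Then $\cK\cap U_j$ lies in a conic or a Kestenband arc. Here a {\em Kestenband arc} is the set of common points of an $\Fr$-pencil of Hermitian curves in $PG(2,r^2)$, all nondegenerate; it is an $(r^2-r+1,2)$-arc \cite{Ke}.

Write $\Sigma=\Sigma_j$. If the blocks are singletons, each $\Sigma_B$ is a conic, and $\Sigma$ is the Weil restriction of a conic over $E$. Otherwise $\Sigma\subseteq\PP^2\times\PP^2$ is a surface whose two projections are dominant. They are exchanged by $\sigma$, so they have the same degree $u$. The bilinear forms on $\Pi$ defined over $F$ are the Hermitian forms on $E^3$. No nonzero degenerate one vanishes on $\Sigma$, because its zeros lie on at most $r+1$ lines, which contain only $O(r)$ points of $\cK$.

Let $V\to\Sigma$ be a resolution defined over $F$, and let $D_1,D_2$ be the pullbacks of general lines of the two factors. They are smooth irreducible curves by Bertini's theorem. We have $D_1^2=D_2^2=u$ and $D_1\cdot D_2=2$, so $u\leq2$ by the Hodge index theorem.

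Suppose that $u=2$; then $D_1$ and $D_2$ are numerically equivalent. The second projection of $D_1$ is not a line, for otherwise the second component of a general join would be determined by the first, contrary to fullness. So $D_1$ maps birationally onto a conic, and is rational. As $D_1^2>0$, the surface $V$ is rational, and hence $D_1\sim D_2$. Restriction to $D_1$ gives $\dim|D_1|\leq3$. The two nets in $|D_1|$ that define the projections are distinct, so they meet in a pencil, which is stable under $\sigma$. This pencil gives a relation $x_0x_1'-x_1x_0'=0$ on $\Sigma$ between linear forms of the two factors, and determines it up to a scalar. A multiple of it is a degenerate Hermitian form, which is impossible.

Thus $u=1$, and $\Sigma$ is the graph of a quadratic Cremona transformation $(f_0:f_1:f_2)$. The nine products $x_if_t$ lie in the $7$-dimensional space of cubics through its three base points, which may be infinitely near. So two independent bilinear forms vanish on $\Sigma$, and they can be chosen over $F$. They span a pencil of Hermitian curves without degenerate members, as required.

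{\bf Case D:} Let $h=2$ and $s=0$. Then a positive proportion of the points of the plane lie on no secant of $\cK$.

We interchange the roles of $\Pi$ and $\Pi^*$ in Sections \ref{s3} and \ref{s4}. Thus $P$ is the generic point of $\Pi$, and $\Gamma$ is the absolute Galois group of $F(P)$. For closures $X,X'$ of two strata, possibly equal, let $W\subseteq\Pi^*$ be the closure of the set of joins of points of $X$ with opposite points of $X'$. Every secant lies in one of these finitely many varieties. Those of dimension less than two have no member through a general point, and are ignored. So $X$ and $X'$ are curves, with nonconstant projections to both factors, and $W$ is a geometrically irreducible surface over $F$.

We first describe $W$ when it is not full. If its blocks were singletons, its first projection would be a pencil of lines. The first projections of $X$ and $X'$ would then lie on a single line of that pencil, making the first projection of $W$ a point. Hence both projections of $W$ are dominant. Let $C\subseteq W$ be the inverse image of a general line $\Lambda$ of the first factor; it is irreducible by Bertini's theorem. Its second projection is a line, for otherwise $W$ would be full. If a general point of the first factor had two inverse images in $W$, all $\Lambda$ through it would give the same line in the second factor, contradicting dominance. By symmetry, $W$ is the graph of a birational map taking lines to lines, that is, of a projectivity.

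Choose four rational points of $W$ in general position as the standard frame. In these coordinates $W$ is the diagonal, so it is the dual plane of the Baer subplane $\PP^2(F)$. A point $(a_1,a_2)$ with $a_1\neq a_2$ lies on exactly one member of $W$, namely the line through $a_1$ and $a_2$. This defines a smooth map $\psi_W$, with irreducible fibres, from the complement of the diagonal of $\Pi$ onto $W$. A general point of $X$ or $X'$ lies on infinitely many members of $W$, so both curves lie in the subplane.

Now consider all pairs $(W,X)$, where $W$ is not full and $X$ is the closure of a one-dimensional stratum lying in the subplane of $W$. The curve $X$ is not a line of the subplane, since it has $\gg r$ points of $\cK$. Let $X^*\subseteq W$ be its dual curve, and let $\Omega_{W,X}$ be the section of $X$ by the line $\psi_W(P)$. Let $\tau$ generate the inertia along the irreducible hypersurface $\cT=\overline{\psi_W^{-1}(X^*)}$. By Theorem \ref{separate} for $h=1$, $\tau$ is a transposition on $\Omega_{W,X}$ and acts trivially on the other sets $\Omega_{W,X'}$.

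It also acts trivially on $\Omega_{W',X'}$ for $W'\neq W$. Otherwise $\cT=\overline{\psi_{W'}^{-1}(Z)}$ for some curve $Z\subseteq W'$. The equation of $\cT$ involves both factors, as $\cT$ is stable under $\sigma$. By Lemma \ref{contact}, both $X^*$ and $Z$ are the image of $\cT$ under the gradient map. So $X^*\subseteq W\cap W'$. But $X^*$ is not a line, so it contains a frame, and $W=W'$.

Since the fibres of $\psi_W$ are irreducible, Lemma \ref{pairs} shows that $\Gamma^0$ is doubly transitive on $\Omega_{W,X}$. Multiplying by conjugates of the elements $\tau$, we find $g\in\Gamma^1$ with no fixed point in any $\Omega_{W,X}$.

Finally, apply Section \ref{s4} to dense open subsets of all the distinct surfaces $W$. Give a full $W$ the trivial torsor. Give any other $W$ the torsor of orderings of the points in which its members meet the corresponding curves $X$. By Theorem \ref{switch}(1), we can modify $g$, keeping its action on the sets $\Omega_{W,X}$, so that it fixes no member through $P$ of any full $W$. Theorem \ref{known}(3) now yields a positive proportion of rational points $P_0$ with two properties: $P_0$ lies on no rational member of a full $W$, and for each pair $(W,X)$ the line $\psi_W(P_0)$ has no rational point on $X$. Such a point lies on no secant.

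These four cases combine to give our main result.

\begin{theorem}\label{main}
For every $M$ there is a constant $\kappa$ with the following property. Let $q=r^h$ be a power of a prime $p\geq\kappa$. Let $\cK\subseteq PG(2,q)$ be a set of $N$ points of complexity at most $M$ over $\Fr$. Let $d$ be its largest number of collinear points, and suppose that $2\leq d\leq r/\kappa$.
\begin{enumerate}[\upshape (1)]
\item We have $N\leq\lfloor d/2\rfloor\,q+\kappa q/\sqrt r$.
\item At least $q^2/\kappa$ lines miss $\cK$.
\item If $h\leq2$ and $N>(d-1)q/2+\kappa q/\sqrt r$, then $d$ is even, and all but at most $\kappa q/r$ points of $\cK$ lie in a union of $d/2$ sets, each of which is a conic or, when $h=2$, a Kestenband arc.
\item If $h=2$ and $N\leq q/\kappa$, then at least $q^2/\kappa$ points lie on no secant of $\cK$. In particular, $\cK$ is not complete.
\end{enumerate}
\end{theorem}

\begin{proof}
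The line sections of $\cK$ have complexity bounded in terms of $M$. By the main theorem of \cite{CDM}, there is $\kappa_0=\kappa_0(M)$ such that each of them has at most $\kappa_0$ or at least $r/\kappa_0$ points. So $d\leq\kappa_0$ whenever $\kappa>\kappa_0$.

Suppose that there is a counterexample $\cK_i$ for each $\kappa=i$. After passing to a subsequence, we may assume that $h$, $d$, the defining formula and the violated assertion do not depend on $i$. Form the limit of Section \ref{s2}. A violation of (1) contradicts Case A and (\ref{size}), and a violation of (2) contradicts Case B. The hypothesis of (3) forces $\mu>(d-1)/2$, so Cases A and C apply; the strata of dimension less than $h$ contribute $O(q/r)$ points. The hypothesis of (4) forces $s=0$, so Case D applies. In each case the assertion holds for almost all $i$, a contradiction.
\end{proof}

\begin{remark}\label{sharp}
Unions of $\lfloor d/2\rfloor$ conics show that the coefficient in (1) is best possible. For $h=1$ and $d=3$, elliptic curves show that the error term has the right order. The coefficient $(d-1)/2$ in (3) is also best possible for even $d$: take $(d-2)/2$ conics together with the nontrivial coset of a subgroup of index two in a smooth cubic whose origin is an inflection point.
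\end{remark}

\begin{remark}\label{needed}
Neither hypothesis of Theorem \ref{main} can be dropped. In characteristic two, a Denniston arc of fixed degree $d\geq4$ consists of $d-1$ conics and a point, and violates (1). The Hermitian curve has bounded complexity over $\Fr$, with $d=r+1$ and $N=(d-1)q+1$. The arcs of \cite{BMT} likewise have bounded complexity for fixed $h$. So the largest possible ratio $N/(dq)$ passes from at most $1/2+o(1)$ to $1-o(1)$ when $d$ reaches the order of $r$. As for (4), three nonconcurrent lines of a Baer subplane have $3r$ points, and their secants cover $PG(2,r^2)$ \cite{Ug1}.
\end{remark}

\begin{remark}\label{open}
A complete arc has at least $\sqrt q$ points. So for odd $h$, Theorem \ref{known}(2) already shows that a complete arc of bounded complexity has $\gg\sqrt{qr}$ points. We have not excluded size $O(\sqrt q)$ for even $h\geq4$, nor proved (3) for $h\geq3$. We do not know whether (1) holds in every odd characteristic, or whether all arcs of fixed degree $d$ in planes of odd order satisfy $N\leq(\lfloor d/2\rfloor+o(1))q$.
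\end{remark}

\end{document}
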